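\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\argmax}{argmax}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sig}{\Sigma_2^{\mathrm{p}}}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\DontPrintSemicolon

\usepackage{hyperref}

\begin{document}

\title{Tight complexity bounds for the robust bilevel continuous
  knapsack problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the robust bilevel continuous knapsack problem, in which a
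  leader fixes the capacity of a knapsack that is then packed by a
  follower whose objective is only known to lie in an uncertainty set.
  Buchheim and Henke solved the case of interval uncertainty in
  $\Oh(n^2\log n)$ time for $n$ items and proved weak NP-hardness for
  several other types of sets. We give a deterministic $\Oh(n\log n)$
  algorithm for interval uncertainty. This is optimal for algebraic
  computation trees, and it is achieved although the leader's objective
  function can have quadratically many linear pieces. For discrete
  uncorrelated, simplicial, polytopal, ellipsoidal and
  Gamma-uncertainty, and for $p$-norm balls with integer~$p$, we prove
  that the problem is $\Sig$-complete. Even the sign of the optimal
  value is $\Sig$-hard to determine, which rules out approximation
  algorithms. Finally, we separate weak from strong hardness.
  Simplicial, Gamma- and norm uncertainty admit pseudopolynomial
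  algorithms, whereas general polytopes and ellipsoids lead to strongly
  NP-hard problems, even if all items have unit size.
\end{abstract}

\section{Introduction}

Bilevel optimization describes hierarchical decisions. A leader acts
first, a follower responds by solving an optimization problem of his
own, and the leader's payoff depends on this response;
see~\cite{Dempeetal} for an introduction. To anticipate the response,
the leader needs to know the follower's objective, which is rarely the
case in practice. In the robust approach, she knows a set of possible
objectives and protects herself against the worst of them. This and
other models of uncertainty in bilevel optimization are surveyed
in~\cite{Becketal}.

We are interested in the computational price of this protection. The
bilevel continuous knapsack problem is well suited for measuring it. The
leader has a single variable, the capacity, and the follower solves a
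continuous knapsack problem. Without uncertainty, it is solved by
sorting the $n$ items.

The robust version was introduced by Buchheim and Henke~\cite{BH}. Their
main algorithm solves the case of interval uncertainty in
$\Oh(n^2\log n)$ time, building on an idea of Woeginger~\cite{Woeginger}
for interval orders. They also treat explicitly listed scenarios in
polynomial time, and they prove weak NP-hardness for products of finite
sets (discrete uncorrelated uncertainty), simplices and $p$-norm balls,
and hence for polytopes and ellipsoids. They ask whether these cases are
strongly NP-hard or solvable in pseudopolynomial time, and whether they
can be approximated. They also point out that their proofs do not cover
Gamma-uncertainty in its original form~\cite{BertsimasSim}, where the
number of deviating coefficients is bounded. Henke~\cite{Henke} later
found a pseudopolynomial algorithm for discrete uncorrelated
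uncertainty; see also the thesis~\cite{HenkeThesis}. To our knowledge,
the other questions have remained open, and the running time for
intervals has not been improved. A stochastic version of the problem is
studied in~\cite{BHI}.

Several related problems are known to be hard for the second
level~$\Sig$ of the polynomial hierarchy. Caprara et al.~\cite{Caprara}
prove this for three bilevel knapsack problems with binary variables,
including one where the leader only chooses the capacity. Buchheim,
Henke and Hommelsheim~\cite{BHH} show that robust bilevel problems with
an uncertain follower's objective can be $\Sig$-hard when the underlying
certain problem is NP-equivalent. For certain bilevel linear programs, a
single leader's variable suffices for NP-completeness~\cite{Sugishita}.

Our first result is that interval uncertainty has no asymptotic price at
all. We solve the problem in $\Oh(n\log n)$ time
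(Theorem~\ref{thm_interval}), and we show that $\Omega(n\log n)$
operations are necessary even without uncertainty
(Theorem~\ref{thm_lower}). Such a bound cannot be reached by computing
the leader's objective function explicitly, as is done in~\cite{BH},
because this function can have $\Omega(n^2)$ pieces. Instead, we observe
that it is the minimum of $n$ convex functions with monotone pairwise
differences, and we search this family without listing its pieces.

Our second result is that, in the NP-hard cases, the price is two levels
of the polynomial hierarchy. The problem is $\Sig$-complete for discrete
uncorrelated, simplicial, polytopal, ellipsoidal and Gamma-uncertainty,
and for $p$-norm balls with integer~$p$
(Theorems~\ref{thm_uncorrelated}, \ref{thm_budget}
and~\ref{thm_strong}). Unless the hierarchy collapses, it can therefore
not be solved in polynomial time even with an NP oracle, and the same
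holds for approximation within any factor (Corollary~\ref{cor_approx}).

Thirdly, we answer the question of weak or strong hardness. Simplicial,
Gamma- and norm uncertainty with fixed integer~$p$ admit
pseudopolynomial algorithms (Theorem~\ref{thm_pseudo}). For general
polytopes and ellipsoids, the problem is strongly NP-hard; more
precisely, its decision version is coNP-complete if the item sizes are
encoded in unary (Theorem~\ref{thm_strong}).

Section~\ref{sec_prelim} fixes the notation and collects basic facts.
Section~\ref{sec_interval} is devoted to interval uncertainty and
Section~\ref{sec_uncorrelated} to discrete uncorrelated uncertainty.
Simplices, Gamma-uncertainty and norm balls are treated together in
Section~\ref{sec_budget}, and general polytopes and ellipsoids in
Section~\ref{sec_general}. We close with some remaining questions in
Section~\ref{sec_conclusion}.

\section{Preliminaries}\label{sec_prelim}

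\subsection{Problem formulation}

We write $[n]:=\{1,\dots,n\}$ and $a(S):=\sum_{i\in S}a_i$, and likewise
for other vectors. An instance consists of item sizes $a\in\Q^n_{>0}$,
leader's values $d\in\Q^n$, bounds $0\le b^-\le b^+\le a([n])$, and a
nonempty uncertainty set $U\subseteq\R^n_{>0}$. For a scenario $c\in U$
and a capacity~$b$, the follower's optimal solutions form the set
\[
  X(c,b):=\argmax\{c^\top x\colon a^\top x\le b,\ x\in[0,1]^n\}\;.
\]
The \emph{robust bilevel continuous knapsack problem} is
\begin{equation}\tag{P}\label{P}
  \max_{b\in[b^-,b^+]}f(b)\;,\qquad\text{where}\quad
  f(b):=\min\{d^\top x\colon c\in U,\ x\in X(c,b)\}\;.
\end{equation}
A linear price for the capacity can be absorbed into~$d$;
see~\cite{BH}. The decision version asks whether the optimal value is at
least a given rational number.

As in~\cite{BH}, this is the pessimistic setting, which we use unless
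stated otherwise. In the optimistic setting, $f$ is replaced by
$f^{\mathrm{opt}}(b):=\min_{c\in U}\max_{x\in X(c,b)}d^\top x$. All our
lower bounds hold in both settings with the same proofs.

We call $c_i/a_i$ the \emph{profit} and $s_i:=d_i/a_i$ the \emph{slope}
of item~$i$. The follower packs the items by nonincreasing
profit~\cite{Dantzig}. Equivalently, a vector $x\in[0,1]^n$ belongs to
$X(c,b)$ if and only if $a^\top x=b$ and there is a \emph{threshold}
$t\in\R$ such that, for all~$i$,
\begin{equation}\label{eq_threshold}
  x_i>0\ \Rightarrow\ c_i/a_i\ge t\qquad\text{and}\qquad
  x_i<1\ \Rightarrow\ c_i/a_i\le t\;.
\end{equation}

\subsection{Fractional prefixes}

Slightly adapting the terminology of~\cite{BH}, a \emph{prefix} is a
pair $(S,j)$ with $S\subseteq[n]$ and $j\in[n]\setminus S$. It is
\emph{realizable} if some $c\in U$ satisfies
$c_i/a_i\ge c_j/a_j\ge c_l/a_l$ for all $i\in S$ and $l\notin S$. Its
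\emph{segment} is the graph of
\[
  b\mapsto d(S)+s_j\,(b-a(S))\;,\qquad b\in[a(S),a(S)+a_j]\;.
\]

\begin{lemma}\label{lem_envelope}
  The function $f$ is the lower envelope of the segments of all
  realizable prefixes. It is Lipschitz continuous with constant
  $\max_i|s_i|$. Its maximum over $[b^-,b^+]$ is attained at $b^-$, at
  $b^+$, at an endpoint of a segment, or at the intersection of two
  nonparallel segments.
\end{lemma}

\begin{proof}
  For fixed $c$, the worst solution in $X(c,b)$ is obtained by breaking
  ties between profits by nondecreasing slope. Its value is a continuous
  function of~$b$ whose graph consists of $n$ segments of realizable
  prefixes. Only finitely many such functions occur, and $f$ is their
  minimum. Conversely, by~\eqref{eq_threshold}, every point on the
  segment of a realizable prefix has the form $(b,d^\top x)$ with
  $x\in X(c,b)$ for some $c\in U$, so it does not lie below the graph
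  of~$f$. All claims follow.
\end{proof}

\begin{lemma}\label{lem_membership}
  Consider a class of uncertainty sets for which realizability of a
  prefix can be tested in polynomial time. Then the decision version
  of~\eqref{P} belongs to~$\Sig$. If the sizes are integers encoded in
  unary, it belongs to \textup{coNP}.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_envelope}, there is an optimal capacity of
  polynomial encoding length. The optimal value is at least~$y$ if and
  only if there exists a feasible $b$ of such length for which no
  realizable prefix has a segment passing below $(b,y)$. This is a
  $\Sig$-statement.

  For unary sizes, there are polynomially many pairs $(a(S),j)$. For
  each pair that occurs, keep one realizable prefix with smallest
  $d(S)$. The lower envelope of these segments is still~$f$. Hence the
  optimal value is less than~$y$ if and only if there is a polynomially
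  long list of realizable prefixes such that the intervals on which
  their segments are below~$y$ cover $[b^-,b^+]$. Such a list can be
  checked in polynomial time.
\end{proof}

\section{Interval uncertainty}\label{sec_interval}

In this section, $U=[c_1^-,c_1^+]\times\dots\times[c_n^-,c_n^+]$, so
that the profit of item~$i$ ranges over the interval
$[\rho_i^-,\rho_i^+]$ with $\rho_i^\pm:=c_i^\pm/a_i$. Running times
count arithmetic operations and comparisons at unit cost. We start with
an example showing that we cannot afford to write down~$f$.

\begin{example}\label{ex_quadratic}
  Let $n=3m$. Item $i\in[m]$ has size~$1$, leader's value~$i$ and profit
  interval $[1,2m]$. For $j\in[2m]$, item $m+j$ has size~$m$, leader's
  value $(-1)^jm(m+1)$ and the fixed profit $2m+1-j$. The latter items
  are packed in a fixed order. Their total value $F$, as a function of
  the packed size, has slopes $\pm(m+1)$ and local minima at $(2j-1)m$
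  for $j\in[m]$. The first $m$ items can always be tied with the
  threshold, so they can be packed arbitrarily. Thus
  $f(b)=\min_u\,(g(u)+F(b-u))$, where $g$ is the convex function on
  $[0,m]$ with $g(0)=0$ and slopes $1,\dots,m$. As $F$ is steeper
  than~$g$, we get $f((2j-1)m+u)=g(u)-m(m+1)$ for all $u\in[0,m]$ and
  $j\in[m]$. So $f$ has at least $n^2/9$ linear pieces.
\end{example}

\subsection{A monotone family of convex functions}

Let $t_1\ge\dots\ge t_n$ be the values $\rho_i^+$ in sorted order. For
$k\in[n]$, define
\begin{gather*}
  L_k:=\{i\colon\rho_i^->t_k\}\;,\qquad
  H_k:=\{i\colon\rho_i^+\ge t_k\}\;,\\
  P_k:=\{x\in[0,1]^n\colon x_i=1\text{ for }i\in L_k,\
  x_i=0\text{ for }i\notin H_k\}\;.
\end{gather*}
We have $L_k\subseteq H_k$, and both sets grow with~$k$. The following
decomposition is the one used in~\cite{BH}; we include the short proof.

\begin{lemma}\label{lem_boxes}
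  For every $b\in[0,a([n])]$, we have
  $\bigcup_{c\in U}X(c,b)=\{x\in P_1\cup\dots\cup P_n\colon a^\top x=b\}$.
\end{lemma}

\begin{proof}
  If $x\in P_k$, choose $c\in U$ such that all items in
  $H_k\setminus L_k$ have profit~$t_k$. Then~\eqref{eq_threshold} holds
  with $t=t_k$. Conversely, let $x\in X(c,b)$ have threshold~$t$. If
  $x=0$, then $x\in P_1$ because $L_1=\emptyset$. Otherwise, choose $k$
  with $t_k=\min\{\rho_i^+\colon x_i>0\}$. Then $x$ vanishes
  outside~$H_k$. Since $t_k\ge t$, every $i\in L_k$ has a profit larger
  than~$t$, so that $x_i=1$.
\end{proof}

From now on, the items are numbered such that $s_1\le\dots\le s_n$. Put
$K:=1+\max_i|s_i|$, $s_0:=-K$ and $s_{n+1}:=K$. For $q\in\{0,\dots,n\}$,
let
\[
  J_k(q):=L_k\cup(H_k\cap[q])\;,\qquad \alpha_k(q):=a(J_k(q))\;,\qquad
  v_k(q):=\big(\alpha_k(q),d(J_k(q))\big)\;.
\]
Let $h_k\colon\R\to\R$ be the function whose graph is the polygonal
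chain through the vertices $v_k(0),\dots,v_k(n)$, continued with
slope~$-K$ to the left and with slope~$K$ to the right. Consecutive
vertices may coincide. Finally, let $q_0$ be the number of items with
negative slope, set $\mu_k:=\alpha_k(q_0)$, and define the two
\emph{branches}
\[
  h_k^+(b):=h_k(\max\{b,\mu_k\})\;,\qquad
  h_k^-(b):=h_k(\min\{b,\mu_k\})\;.
\]
The algorithm rests on part~(c) of the next lemma.

\begin{lemma}\label{lem_monotone}
  The following statements hold.
  \begin{enumerate}
  \item[(a)] On $[0,a([n])]$, we have $f=\min_{k\in[n]}h_k$.
  \item[(b)] Each $h_k^+$ is nondecreasing, each $h_k^-$ is
    nonincreasing, and $\mu_1\le\dots\le\mu_n$.
  \item[(c)] For $k<l$, the functions $h_k-h_l$, $h_k^+-h_l^+$ and
    $h_k^--h_l^-$ are nondecreasing.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $b\in[a(L_k),a(H_k)]$, the greedy algorithm shows that
  $h_k(b)=\min\{d^\top x\colon x\in P_k,\ a^\top x=b\}$. By
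  Lemma~\ref{lem_boxes}, $f(b)$ is thus the minimum of $h_k(b)$ over
  those $k$ for which $b$ lies in this interval. For any other~$k$, let
  $e$ be the point of the interval closest to~$b$. Then
  Lemma~\ref{lem_envelope} gives
  \[
    h_k(b)=h_k(e)+K|b-e|\ge f(e)+K|b-e|\ge f(b)\;,
  \]
  which proves~(a).

  The numbers $\alpha_k(q)$ are nondecreasing in both $k$ and~$q$. In
  particular, the $\mu_k$ are sorted. Let $\nu_k(b)$ be the number of
  $q\in\{0,\dots,n\}$ with $\alpha_k(q)\le b$. The right derivative of
  $h_k$ at~$b$ is $s_{\nu_k(b)}$. It is negative for $b<\mu_k$ and
  nonnegative for $b\ge\mu_k$. Hence the right derivatives of $h_k^+$
  and $h_k^-$ are $\max\{s_{\nu_k(b)},0\}$ and $\min\{s_{\nu_k(b)},0\}$,
  respectively, which yields~(b). Since $\nu_k(b)$ is nonincreasing
  in~$k$, so are all three derivatives, and~(c) follows.
\end{proof}

For any $k$ and $l$, the function $h_k^+-h_l^-$ is continuous and
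nondecreasing, and it tends to $\pm\infty$ for $b\to\pm\infty$. We
denote its largest root by $z(k,l)$. The next lemma combines two
standard tools, persistent trees~\cite{Driscoll} and a simultaneous
binary search in the style of~\cite{Overmars}.

\begin{lemma}\label{lem_queries}
  After a preprocessing in $\Oh(n\log n)$ time, each of the values
  $h_k(b)$, $h_k^+(b)$, $h_k^-(b)$ and $z(k,l)$ can be computed in
  $\Oh(\log n)$ time.
\end{lemma}

\begin{proof}
  Take a balanced binary tree with leaves $1,\dots,n$. In version~$k$ of
  this tree, each node stores the sums of $a_i$ and of $d_i$ over the
  leaves $i\in H_k\setminus L_k$ below it. As $k$ increases, each item
  enters and leaves the set $H_k\setminus L_k$ at most once. Every such
  change affects a single path from the root to a leaf. By copying this
  path instead of overwriting it, we build all versions in
  $\Oh(n\log n)$ time. We also store $v_k(0)$, $v_k(q_0)$ and $v_k(n)$
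  for all~$k$.

  When descending in version~$k$, we add up the sums of the subtrees
  that we pass on our left. At each inner node, this yields the vertex
  $v_k(q)$ in constant time, where $q$ is the last leaf of the node's
  left subtree. We can thus run a binary search over the vertices
  of~$h_k$ in constant time per step. This allows us to evaluate $h_k$
  and its branches in $\Oh(\log n)$ time.

  Now let $\varphi:=h_k^+-h_l^-$ and $z:=z(k,l)$, so that $b\le z$ holds
  if and only if $\varphi(b)\le0$. We run two binary searches, which
  locate $z$ among the numbers $\alpha_k(\cdot)$ and among the numbers
  $\alpha_l(\cdot)$. Suppose that they currently inspect $\alpha$
  and~$\alpha'$, respectively. The number
  $\Delta:=h_k^+(\alpha)-h_l^-(\alpha')$ is available in constant time,
  and Lemma~\ref{lem_monotone}(b) implies
  \[
    \varphi(\min\{\alpha,\alpha'\})\le\Delta\le
    \varphi(\max\{\alpha,\alpha'\})\;.
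  \]
  If $\Delta\le0$, we learn that $\min\{\alpha,\alpha'\}\le z$, and
  otherwise that $\max\{\alpha,\alpha'\}>z$. In both cases, one of the
  searches advances.

  Once one search has ended, we know an interval containing~$z$ on which
  the corresponding branch is a known linear function. Each step of the
  other search then takes constant time: a point outside this interval
  is compared with~$z$ by its position, and at a point inside we
  evaluate~$\varphi$. In the end, we know the linear pieces of both
  branches directly to the right of~$z$, and $z$ is obtained by
  intersecting them.
\end{proof}

\subsection{Finding a single peak}

We first solve a subproblem. Given indices $k^-\le\sigma<k^+$, let
$g_i:=h_i^+$ for $i\le\sigma$ and $g_i:=h_i^-$ for $i>\sigma$, and
consider $g:=\min\{g_i\colon k^-\le i\le k^+\}$. We call $z$ a
\emph{peak} if $g$ is nondecreasing on $(-\infty,z]$ and nonincreasing
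on $[z,\infty)$.

Algorithm~\ref{alg_peak} finds a peak. It never intersects two branches
of the same kind, an operation that Lemma~\ref{lem_queries} does not
provide. The idea of scanning two sequences in parallel and restarting
after each improvement is taken from algorithms for common tangents of
polygons~\cite{Abrahamsen,AbrahamsenWalczak}.

\begin{algorithm}[htb]
  \caption{\textsc{Peak}$(k^-,\sigma,k^+)$}\label{alg_peak}
  \Input{~indices $1\le k^-\le\sigma<k^+\le n$}
  \Output{~a peak of $g$}
  $k:=\sigma$, \ $l:=\sigma+1$, \ $z:=z(k,l)$, \ $e:=1$\;
  \While{$k-e\ge k^-$ or $l+e\le k^+$}{
    \uIf{$k-e\ge k^-$ and $g_{k-e}(z)<g_k(z)$}{
      $k:=k-e$, \ $z:=z(k,l)$, \ $e:=1$\;}
    \uElseIf{$l+e\le k^+$ and $g_{l+e}(z)<g_l(z)$}{
      $l:=l+e$, \ $z:=z(k,l)$, \ $e:=1$\;}
    \Else{$e:=e+1$\;}
  }
  \Return $z$\;
\end{algorithm}

\begin{lemma}\label{lem_peak}
  Algorithm~\ref{alg_peak} returns a peak after at most $2(k^+-k^-)$
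  iterations.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_monotone}, $g_i-g_{i'}$ is nondecreasing whenever
  $i<i'$. We claim that, with $y:=g_k(z)=g_l(z)$, the algorithm
  maintains the invariant
  \[
    g_i(z)\ge y\qquad\text{for all }i\in\{k^-,\dots,k^+\}
    \text{ with }k-e<i<l+e\;.
  \]
  It holds initially and is clearly preserved when $e$ is incremented.

  Suppose that $k$ is replaced by $k':=k-e$, and let $z'$ and $y'$ be
  the new values of $z$ and~$y$. From $g_{k'}(z)<g_l(z)$, we obtain
  $z'>z$ and thus $y'=g_l(z')\le y$. For $k'<i\le\sigma$, we have
  $g_i(z')\ge g_i(z)\ge y\ge y'$. For $\sigma<i\le l$, we have
  $g_i(z')-g_l(z')\ge g_i(z)-g_l(z)\ge0$. So the invariant holds with
  $e=1$.

  Suppose that $l$ is replaced by $l':=l+e$. Then $z'<z$ and
  $y'=g_k(z')\le y$. For $\sigma<i<l'$, we have
  $g_i(z')\ge g_i(z)\ge y\ge y'$. For $k\le i\le\sigma$, we have
  $g_k(z')-g_i(z')\le g_k(z)-g_i(z)\le0$. Again the invariant holds.

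  At termination, the invariant covers all indices. For $b\le z$ and
  $\sigma<i\le k^+$, we get $g_i(b)\ge y\ge g_k(b)$. Hence, on
  $(-\infty,z]$, the function $g$ is a minimum of nondecreasing
  functions. By symmetry, it is nonincreasing on $[z,\infty)$.

  An update of $k$ or $l$ increases $l-k$ by~$e$, which is the number of
  iterations since the previous update or the start. There are thus at
  most $k^+-k^-$ iterations up to the last update, and at most $k^+-k^-$
  after it.
\end{proof}

\subsection{Solving the leader's problem}

To distribute the indices among the peaks, we use the algorithm of
Aggarwal et al.~\cite{SMAWK}. It applies to any $r\times n$ matrix $M$
in which $M_{jk}>M_{jl}$ implies $M_{j'k}>M_{j'l}$ for all $j<j'$ and
$k<l$, and it finds the leftmost minimum of every row with $\Oh(r+n)$
operations and accesses to~$M$. The complete method is
Algorithm~\ref{alg_leader}.

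\begin{algorithm}[htb]
  \caption{The leader's problem under interval uncertainty}
  \label{alg_leader}
  \Input{~$a$, $d$, $c^-$, $c^+$, $b^-$, $b^+$}
  \Output{~an optimal capacity together with its objective value}
  sort the items and perform the preprocessing of
  Lemma~\ref{lem_queries}\;
  let $\beta_0<\dots<\beta_r$ be the elements of
  $\{b^-,b^+,\mu_1,\dots,\mu_n\}\cap[b^-,b^+]$\;
  for $j=0,\dots,r$, find the smallest $k_j$ minimizing
  $h_{k_j}(\beta_j)$, using~\cite{SMAWK}\label{line_smawk}\;
  $C:=\{(\beta_j,h_{k_j}(\beta_j))\colon j=0,\dots,r\}$\;
  \For{$j=0,\dots,r-1$}{
    $\sigma:=|\{k\in[n]\colon\mu_k\le\beta_j\}|$\;
    \If{$k_j\le\sigma<k_{j+1}$}{
      $b:=$ the point of $[\beta_j,\beta_{j+1}]$ closest to
      \textsc{Peak}$(k_j,\sigma,k_{j+1})$\;
      add $(b,\min\{h_k(b)\colon k_j\le k\le k_{j+1}\})$ to $C$\;
    }
  }
  \Return a pair in $C$ with largest second entry\;
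\end{algorithm}

\begin{lemma}\label{lem_leader}
  Algorithm~\ref{alg_leader} solves~\eqref{P}, and it computes indices
  $k_0\le\dots\le k_r$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem_monotone}(c), the matrix $(h_k(\beta_j))_{j,k}$ has
  the property needed in line~\ref{line_smawk}. For $k<k_j$, we have
  $h_k>h_{k_j}$ at~$\beta_j$ and hence on $[\beta_j,\infty)$. In
  particular, $k_j\le k_{j+1}$. For $k>k_{j+1}$, we have
  $h_k\ge h_{k_{j+1}}$ at~$\beta_{j+1}$ and hence on
  $(-\infty,\beta_{j+1}]$. Together with Lemma~\ref{lem_monotone}(a),
  this shows that
  \[
    f=\min\{h_k\colon k_j\le k\le k_{j+1}\}\qquad
    \text{on }I_j:=[\beta_j,\beta_{j+1}]\;.
  \]
  So all pairs in $C$ lie on the graph of~$f$.

  No $\mu_k$ lies in the interior of~$I_j$. Therefore, on~$I_j$, we have
  $h_k=h_k^+$ for $k\le\sigma$ and $h_k=h_k^-$ for $k>\sigma$. If
  $\sigma<k_j$ or $\sigma\ge k_{j+1}$, then $f$ is monotone on~$I_j$ and
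  attains its maximum there at an endpoint. Otherwise, $f$ agrees
  on~$I_j$ with the function $g$ of Lemma~\ref{lem_peak}, and the point
  of~$I_j$ closest to a peak is a maximizer. Thus $C$ contains a
  maximizer of $f$ over each~$I_j$.
\end{proof}

\begin{theorem}\label{thm_interval}
  Under interval uncertainty, Problem~\eqref{P} can be solved by a
  deterministic algorithm in $\Oh(n\log n)$ time.
\end{theorem}

\begin{proof}
  Since $r\le n+1$, line~\ref{line_smawk} makes $\Oh(n)$ of the queries
  of Lemma~\ref{lem_queries}. All values of $\sigma$ are found in one
  pass through the sorted numbers~$\mu_k$. By Lemma~\ref{lem_peak},
  iteration~$j$ makes $\Oh(k_{j+1}-k_j+1)$ queries, and these numbers
  add up to $\Oh(n)$ by Lemma~\ref{lem_leader}. Each query takes
  $\Oh(\log n)$ time.
\end{proof}

The running time cannot be improved in the model of algebraic
computation trees, which contains our algorithm. We use the theorem of
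Ben-Or~\cite{BenOr} that such a tree has depth $\Omega(\log N-m)$ if it
decides membership in a subset of~$\R^m$ with $N$ connected components.

\begin{theorem}\label{thm_lower}
  Every algebraic computation tree that computes the optimal value or an
  optimal solution of~\eqref{P} has depth $\Omega(n\log n)$, even if
  $U=\{c\}$ and all sizes are~$1$.
\end{theorem}

\begin{proof}
  Let $n=2m$, $b^-=0$ and $b^+=n$. For $\xi\in\R^m_{>0}$ and $j\in[m]$,
  set $c_j=\xi_j$, $d_j=1$, $c_{m+j}=j+\frac1{4m}$ and $d_{m+j}=-1$. Let
  $\Xi$ be the set of all $\xi$ with $\sum_j\xi_j=m(m+1)/2$ for which
  the optimal value is~$0$. It contains all permutations of
  $(1,\dots,m)$, as the follower then alternates between the leader's
  values $-1$ and~$1$.

  Let $\xi\in\Xi$, and let $\xi_{(j)}$ be its $j$-th smallest entry. If
  $\xi_{(j)}>j+\frac1{4m}$, then the items with profit at least
  $\xi_{(j)}$ include at least $m-j+1$ items of value~$1$ and at most
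  $m-j$ items of value~$-1$. Taking their number as the capacity would
  give a positive objective value. So $\xi_{(j)}\le j+\frac1{4m}$ for
  all~$j$, and the condition on the sum yields
  $|\xi_{(j)}-j|\le\frac14$. Hence different permutations lie in
  different components of~$\Xi$, and Ben-Or's theorem applies with
  $N\ge m!$. Finally, the optimal value can be computed from an optimal
  solution with $\Oh(n)$ operations by linear-time selection.
\end{proof}

\subsection{The optimistic setting}

The optimistic setting needs extra care when two intervals meet in a
single point, as discussed in~\cite{BH}. We reduce it to the pessimistic
one, so that Theorem~\ref{thm_interval} holds in both settings.

\begin{lemma}\label{lem_optimistic}
  Given an interval uncertainty set~$U$, one can compute in
  $\Oh(n\log n)$ time an interval uncertainty set~$\tilde U$ whose
  pessimistic objective function $\tilde f$ equals the optimistic
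  objective function $f^{\mathrm{opt}}$ of~$U$.
\end{lemma}

\begin{proof}
  Let $E$ be the set of all endpoints $\rho_i^\pm$, and choose
  $\varepsilon>0$ such that distinct elements of $E\cup\{0\}$ differ by
  more than~$3\varepsilon$. For $t\in\R$, let
  $B_t:=\{i\colon\rho_i^-=\rho_i^+=t\}$. To obtain~$\tilde U$, shrink
  each profit interval of positive length to
  $[\rho_i^-+\varepsilon,\rho_i^+-\varepsilon]$. Give the items of each
  $B_t$ distinct fixed profits in $(t-\varepsilon,t+\varepsilon)$, in
  such a way that they are packed by nonincreasing slope.

  Let $c\in U$. Only the order of the profits matters, including ties,
  so we may assume that each profit belongs to~$E$ or has distance more
  than $\varepsilon$ from~$E$. Move each profit to the closest point of
  its new interval. This only moves profits in~$E$, and by at
  most~$\varepsilon$, so all strict inequalities between profits are
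  preserved. The resulting $\tilde c\in\tilde U$ satisfies
  $X(\tilde c,b)\subseteq X(c,b)$. Hence $\tilde f\le f^{\mathrm{opt}}$.

  Conversely, let $x$ be a follower's solution attaining $\tilde f(b)$,
  with threshold~$\tilde t$. Let $t$ be the element of~$E$ with
  $|t-\tilde t|<\varepsilon$ if there is one, and $t:=\tilde t$
  otherwise. By construction, every $i\notin B_t$ satisfies
  \begin{equation}\label{eq_strict}
    x_i>0\ \Rightarrow\ \rho_i^+>t\qquad\text{and}\qquad
    x_i<1\ \Rightarrow\ \rho_i^-<t\;.
  \end{equation}
  In particular, $x$ is integral outside $B_t\cup D$, where
  $D:=\{i\colon\rho_i^-<t<\rho_i^+\}$. The value of the items packed
  from~$B_t$ is a concave function of their packed size~$u$. Now vary
  $u\in[0,a(B_t)]$ and $(x_i)_{i\in D}\in[0,1]^D$, keeping the total
  size equal to~$b$. The concave objective attains its minimum at a
  vertex of this polytope. We thus obtain $x'$ with
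  $d^\top x'\le\tilde f(b)$ such that at most one of these variables
  lies strictly between its bounds.

  Using~\eqref{eq_strict}, choose $c\in U$ such that the items
  $i\notin B_t$ have profit larger than~$t$ if $x_i'=1$ and smaller
  than~$t$ if $x_i'=0$. If some $x_j'$ with $j\in D$ is fractional, then
  $u\in\{0,a(B_t)\}$. In this case, give $j$ a profit closer to~$t$ than
  all these profits, above~$t$ if $u=0$ and below~$t$ otherwise. An
  optimistic follower packs $B_t$ by nonincreasing slope, so his
  solution has value $d^\top x'$. Hence
  $f^{\mathrm{opt}}(b)\le\tilde f(b)$.
\end{proof}

\section{Discrete uncorrelated uncertainty}\label{sec_uncorrelated}

We next consider sets $U=U_1\times\dots\times U_n$ with finite
sets~$U_i$ listed in the input.

\begin{theorem}\label{thm_uncorrelated}
  Under discrete uncorrelated uncertainty, the decision version
  of~\eqref{P} is $\Sig$-complete. It is $\Sig$-hard to distinguish
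  optimal values at least~$1$ from optimal values at most~$0$, even if
  $|U_i|\le2$ for all~$i$ and $d$ has only three nonzero entries.
\end{theorem}

Like Caprara et al.~\cite{Caprara}, we reduce from the
\emph{subset sum interval problem}. Given positive integers
$w_1,\dots,w_m$ and $R\le R'$, it asks whether some integer $V$ with
$R\le V\le R'$ is \emph{not} a subset sum, i.e., not of the form $w(T)$
with $T\subseteq[m]$. Eggermont and Woeginger~\cite{EW} proved that this
problem is $\Sig$-complete. We may assume $R'\le W:=w([m])$, since the
answer is yes otherwise. Here and in the next section, an item~$0$ that
is always packed first shifts the objective function, a device also used
in~\cite{BHI}.

\begin{proof}
  Realizability of $(S,j)$ can be tested by trying all $c_j\in U_j$ and
  checking the other items one by one. So membership follows from
  Lemma~\ref{lem_membership}. For hardness, let $b^-:=R+2$ and
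  $b^+:=R'+2$, and use the following items:
  \[
    \begin{array}{l|cccc}
      \text{item} & 0 & i\in[m] & m+1 & m+2\\ \hline
      \text{size} & 1 & w_i & 1 & 1\\
      \text{leader's value} & 1 & 0 & -2 & 2\\
      \text{possible profits} & 5 & 1\text{ or }4 & 3 & 2
    \end{array}
  \]
  A scenario is determined by the set $T\subseteq[m]$ of items with
  profit~$4$. The follower packs item~$0$, then~$T$, then $m+1$ and
  $m+2$, and then the rest. For $b\ge1$, the leader's value is
  $\min\{1,\,2|b-2-w(T)|-1\}$, regardless of how ties are broken. Thus
  \[
    f(b)=\min\Big\{1,\ 2\min_{T\subseteq[m]}|b-2-w(T)|-1\Big\}\;.
  \]
  If an integer $V\in[R,R']$ is not a subset sum, then $f(V+2)=1$.
  Otherwise, every point of $[R,R']$ is within distance~$\frac12$ of a
  subset sum, so that $f\le0$ on $[b^-,b^+]$.
\end{proof}

\section{Simplicial, Gamma- and norm uncertainty}\label{sec_budget}

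The three types of sets in this section bound the deviation from a
nominal vector~$\hat c$ by a budget~$\Gamma$:
\begin{align*}
  U^{\mathrm{sim}}&:=\textstyle\{c\colon c\ge\hat c,\
  \sum_i(c_i-\hat c_i)\le\Gamma\}\;,\\
  U^{\mathrm{Gam}}&:=\{c\colon c^-\le c\le c^+,\
  c_i\ne\hat c_i\text{ for at most }\Gamma\text{ indices }i\}\;,\\
  U^{p}&:=\{c\colon\|c-\hat c\|_p\le\Gamma\}\;.
\end{align*}
Here $\hat c$, $\Gamma$ and $c^-\le\hat c\le c^+$ are part of the input,
while $p\in[1,\infty)$ is fixed. As before, the sets are required to be
contained in~$\R^n_{>0}$.

\subsection{A pseudopolynomial algorithm}

We assume in this subsection that all data except $b^-$ and $b^+$ are
integers, which can be achieved by scaling. As in Henke's
algorithm~\cite{Henke} for discrete uncorrelated uncertainty, we use
dynamic programming. The additional difficulty is that the threshold
ranges over a continuum. We handle this by storing the consumed budget
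as a polynomial in the threshold.

\begin{theorem}\label{thm_pseudo}
  For $U^{\mathrm{sim}}$, for $U^{\mathrm{Gam}}$, and for $U^p$ with
  fixed integer $p\ge1$, realizability can be tested in polynomial time,
  and~\eqref{P} can be solved in pseudopolynomial time.
\end{theorem}

\begin{proof}
  Each of the sets has the form $\{c\colon\sum_i\kappa_i(c_i)\le B\}$.
  For $U^p$, take $\kappa_i(\gamma)=|\gamma-\hat c_i|^p$ and
  $B=\Gamma^p$. In the other two cases, let $p:=1$ and $B=\Gamma$. For
  $U^{\mathrm{sim}}$, take $\kappa_i(\gamma)=\gamma-\hat c_i$ for
  $\gamma\ge\hat c_i$. For $U^{\mathrm{Gam}}$, take
  $\kappa_i(\hat c_i)=0$ and $\kappa_i=1$ on the rest of
  $[c_i^-,c_i^+]$. At all remaining points, let $\kappa_i=\infty$.

  In each case, $\kappa_i$ is nonincreasing up to $\hat c_i$ and
  nondecreasing from there on. Therefore $(S,j)$ is realizable if and
  only if some $t\in\R$ satisfies
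  \begin{equation}\label{eq_cost}
    \kappa_j(ta_j)+\sum_{i\in S}\kappa_i(\max\{\hat c_i,ta_i\})
    +\sum_{i\notin S\cup\{j\}}\kappa_i(\min\{\hat c_i,ta_i\})\le B\;.
  \end{equation}
  The points $\hat c_i/a_i$, together with $c_i^\pm/a_i$ in the case of
  $U^{\mathrm{Gam}}$, divide $\R$ into $\Oh(n)$ cells, each of which is
  a single point or an open interval. Let $Z$ be the largest absolute
  value in the input. On a cell, each term in~\eqref{eq_cost} is either
  identically~$\infty$ or a polynomial in~$t$ of degree at most~$p$,
  with integer coefficients of absolute value at most $(2Z)^p$. Whether
  a univariate polynomial takes a value at most~$B$ on a given cell can
  be decided in polynomial time~\cite{BPR}. This proves the first claim.

  Now fix $j$ and a cell. To every $S\subseteq[n]\setminus\{j\}$ for
  which the left-hand side of~\eqref{eq_cost} is finite on the cell,
  assign the triple consisting of $a(S)$, $d(S)$ and the polynomial on
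  this left-hand side. The triple is a sum of one contribution per item,
  which depends only on whether the item belongs to~$S$. We can thus
  compute the set of all triples by processing the items one by one,
  storing the set of all partial sums. At every stage, this set has at
  most
  \[
    (nZ+1)\,(2nZ+1)\,\big(2n(2Z)^p+1\big)^{p+1}
  \]
  elements. We keep the triples whose polynomial takes a value at
  most~$B$ on the cell. Doing this for all $j$ and all cells produces
  the segments of all realizable prefixes. It remains to evaluate their
  lower envelope at the candidates listed in Lemma~\ref{lem_envelope}.
\end{proof}

\begin{remark}
  The same proof applies to axis-parallel ellipsoids of the form
  $\{c\colon\sum_i\omega_i(c_i-\hat c_i)^2\le\Gamma^2\}$, if the
  positive integers $\omega_i$ are counted among the input numbers.
\end{remark}

\subsection{Hardness}

The construction of Section~\ref{sec_uncorrelated} does not carry over,
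because the adversary can now make the follower pack any fraction of an
item with uncertain profit. We therefore encode the subset sums by sets
of a fixed cardinality, which is enforced by the budget, and we penalize
every deviation from such a set.

\begin{theorem}\label{thm_budget}
  For $U^{\mathrm{sim}}$, for $U^{\mathrm{Gam}}$, and for $U^p$ with any
  fixed rational $p\ge1$, it is $\Sig$-hard to distinguish optimal
  values of~\eqref{P} at least~$1$ from optimal values at most~$0$. For
  $U^{\mathrm{sim}}$, $U^{\mathrm{Gam}}$, and $U^p$ with integer~$p$,
  the decision version is $\Sig$-complete.
\end{theorem}

Membership follows from Lemma~\ref{lem_membership} and
Theorem~\ref{thm_pseudo}. For hardness, take an instance of the subset
sum interval problem as above, and let $p:=1$ for the first two types of
sets. Define
\[
  N:=3W\;,\qquad M:=\lceil8p\rceil(m+1)^2N\;,\qquad\tau:=m+2\;,
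\]
as well as $b^-:=1+mN+R$ and $b^+:=1+mN+R'$. Note that $b^+<M$. The
items are the following, where $i\in[m]$:
\[
  \begin{array}{l|cccc}
    \text{item} & 0 & i & m+i & 2m+1\\ \hline
    a & 1 & N+w_i & N & M\\
    d & 4mN-2 & -4N & -4N & 4M\\
    \hat c & 3\tau & \tau(N+w_i)-1 & \tau N-1 & \tau M
  \end{array}
\]
We call the items $1,\dots,2m$ \emph{regular} and item $2m+1$ the
\emph{filler}. The values $a(T)-mN$, where $T$ ranges over all sets of
$m$ regular items, are exactly the subset sums of~$w$. The theorem
follows from the next two lemmas.

\begin{lemma}\label{lem_sets}
  For each of the three types, one can construct in polynomial time a
  set $U\subseteq\R^{2m+2}_{>0}$ with nominal vector $\hat c$ that has
  the following properties.
  \begin{enumerate}
  \item[(U1)] For every set $T$ of $m$ regular items, there is a
    scenario in which the items of~$T$ have larger profit than the
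    filler and all other regular items have smaller profit.
  \item[(U2)] In every scenario, item~$0$ has strictly the largest
    profit, and at most $m$ regular items have a profit at least as
    large as that of the filler.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The filler has nominal profit~$\tau$, and a regular item reaches this
  profit when its coefficient is raised by exactly~$1$. For
  $U^{\mathrm{Gam}}$, it thus suffices to set $\Gamma:=m$ and
  $c^-:=\hat c$, and to let $c_i^+:=\hat c_i+2$ for the regular items
  and $c_i^+:=\hat c_i$ otherwise.

  For $U^p$, compute by bisection a rational $\Gamma$ with
  $m<\Gamma^p\le m+\frac12$. Then $\Gamma<m+1=\tau-1$. It follows that
  all scenarios are positive, that item~$0$ always has profit larger
  than~$2\tau$, and that all other profits are smaller than~$2\tau$.
  Raising the coefficients in~$T$ by $\Gamma m^{-1/p}>1$ proves~(U1).
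  The filler's profit is always at least $\tau-\Gamma/M$. A regular
  item~$i$ with at least this profit satisfies
  \[
    c_i-\hat c_i\ge1-\frac{a_i\Gamma}{M}\ge1-\frac1{4p(m+1)}\;,
  \]
  because $a_i\le2N$. If there were $m+1$ such items, Bernoulli's
  inequality would give
  $\|c-\hat c\|_p^p\ge(m+1)-\frac14>\Gamma^p$. This proves~(U2).

  Finally, $U^{\mathrm{sim}}$ with $\Gamma=m+\frac12$ is contained in
  the set $U^1$ with the same budget, and it contains the scenarios just
  used for~(U1).
\end{proof}

\begin{lemma}\label{lem_gap}
  Let $U$ satisfy (U1) and (U2). Then the optimal value is at least~$1$
  for a yes instance of the subset sum interval problem, and at most~$0$
  for a no instance.
\end{lemma}

\begin{proof}
  Consider a no instance and any $b\in[b^-,b^+]$. There is a set $T$ of
  $m$ regular items with $|b-1-a(T)|\le\frac12$. In the scenario given
  by~(U1), the capacity $1+a(T)$ is filled by item~$0$ and~$T$, with
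  leader's value~$-2$. All items except item~$0$ have slopes in
  $[-4,4]$. Therefore the leader's value at~$b$ in this scenario is at
  most $-2+4\cdot\frac12=0$.

  For a yes instance, let $V\in[R,R']$ be an integer that is not a
  subset sum, and let $b:=1+mN+V$. Take any $c\in U$ and $x\in X(c,b)$.
  We have $x_0=1$, and $x_{2m+1}<1$ because $b<M$. By (U2)
  and~\eqref{eq_threshold}, the regular items with $x_i>0$ are contained
  in a set $T$ of exactly $m$ regular items. Since $V$ is not a subset
  sum, and $a_i\le\frac43N$ for $i\in T$, we obtain
  \[
    1\le|b-1-a(T)|=\Big|Mx_{2m+1}-\sum_{i\in T}a_i(1-x_i)\Big|
    \le\frac43\Big(Mx_{2m+1}+N\sum_{i\in T}(1-x_i)\Big)\;.
  \]
  Consequently,
  $d^\top x=-2+4\big(Mx_{2m+1}+N\sum_{i\in T}(1-x_i)\big)\ge1$.
\end{proof}

The gap in Theorems~\ref{thm_uncorrelated} and~\ref{thm_budget} answers
the question of approximability.

\begin{corollary}\label{cor_approx}
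  Consider discrete uncorrelated, simplicial or Gamma-uncertainty, or
  norm uncertainty with integer~$p$. Unless
  $\Sig=\mathrm{P}^{\mathrm{NP}}$, no polynomial time algorithm with an
  NP oracle finds a feasible $b$ with $f(b)>0$ whenever one exists. In
  particular, no such algorithm approximates~\eqref{P} within any
  factor.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem_envelope}, the inequality $f(b)\le0$ is certified by
  a realizable prefix. One further oracle call would thus check the
  output of such an algorithm and decide a $\Sig$-hard problem.
\end{proof}

\section{Polytopal and ellipsoidal uncertainty}\label{sec_general}

We finally turn to polytopes, given by linear inequalities or as convex
hulls of listed points, and to ellipsoids
$\{\hat c+z\colon z^\top Qz\le B\}$ with a positive definite matrix~$Q$.
In contrast to the special cases of the previous section, these sets
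admit no pseudopolynomial algorithm unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm_strong}
  For polytopes in either description, and for ellipsoids, the decision
  version of~\eqref{P} is $\Sig$-complete. It is coNP-complete if the
  sizes are integers encoded in unary. Computing the optimal value or an
  optimal solution is strongly NP-hard, even if all sizes are~$1$ and
  $d\in\{-1,1\}^n$.
\end{theorem}

\begin{proof}
  Realizability is a linear feasibility problem for polytopes and a
  convex quadratic program for ellipsoids, so it can be tested in
  polynomial time~\cite{KTK}. Both membership claims thus follow from
  Lemma~\ref{lem_membership}. The $\Sig$-hardness follows from
  Theorem~\ref{thm_budget}, as $U^{\mathrm{sim}}$ is small in both
  descriptions and $U^2$ is an ellipsoid.

  For the remaining claims, we reduce from the independent set problem.
  Let $G$ be a graph on the vertex set~$[m]$ and let $k\in[m]$. We use
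  $m$ vertex items with $d_i=-1$ and $2k$ fillers with $d_i=1$, all of
  size~$1$, and we set $b^-:=0$ and $b^+:=2k-1$. Below we construct
  sets~$U$, described by polynomially bounded integers, with the
  following properties.
  \begin{enumerate}
  \item[(V1)] If $G$ has an independent set of size~$k$, then in some
    scenario $k$ vertex items have larger profit than all fillers.
  \item[(V2)] Otherwise, in every scenario, at most $k-1$ vertex items
    have a profit at least as large as the smallest profit of a filler.
  \end{enumerate}
  In the first case, $f(b)\le|b-k|-k$, so $b=0$ is the only optimal
  solution and its value is~$0$. In the second case, some filler is not
  packed completely at capacity~$b^+$. By~\eqref{eq_threshold}, at most
  $k-1$ vertex items are used, which gives $f(b^+)\ge-(k-1)+k=1$. Hence
  both the optimal value and any optimal solution reveal the answer, and
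  the optimal value is at least~$1$ exactly for the no instances.

  \emph{Polytopes given by inequalities.} Fix the fillers' coefficients
  to~$3$, and require $1\le c_i\le4$ for all vertices~$i$ and
  $c_i+c_j\le5$ for all edges~$ij$. The vertices with $c_i\ge3$ always
  form an independent set. Conversely, we may assign the value~$4$ to
  any independent set and $1$ to all other vertices.

  \emph{Polytopes given as convex hulls.} Let $C$ be the adjacency
  matrix of~$G$. Fix the fillers' coefficients to $2k+2$, and let the
  coefficients of the vertex items be
  $c_i=2k+1+2k\big(\lambda_i-(C\lambda)_i\big)$, where
  $\lambda\in\R^m_{\ge0}$ and $\sum_i\lambda_i=1$. This set is the
  convex hull of $m$ positive integer points. If $c_i\ge2k+2$, then
  $\lambda_i>\lambda_j$ for all neighbors $j$ of~$i$, so these vertices
  form an independent set. Conversely, setting $\lambda_i=1/k$ on an
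  independent set of size~$k$ gives $c_i=2k+3$ on this set.

  \emph{Ellipsoids.} Let $N:=9m^3$, $B:=kN+1$ and
  $\eta:=\frac1{4(B+1)}$. Let $\hat c_i:=2m+1$ for the vertex items and
  $\hat c_i:=2m+2$ for the fillers. The matrix $Q$ is block diagonal,
  with block $NI+C$ for the vertex items and block $B\eta^{-2}I$ for the
  fillers. The spectral norm of $C$ is at most~$m$, so $Q$ is positive
  definite. If $z^\top Qz\le B$, then $|z_i|\le\eta$ for all fillers,
  and the vertex part $\bar z$ of $z$ satisfies
  $\|\bar z\|_2^2\le B/(N-m)\le2m$. In particular, all scenarios are
  positive. For~(V1), set $z_i:=\sqrt{B/(kN)}>1$ on the independent set
  and $z_i:=0$ elsewhere.

  For~(V2), suppose that in some scenario all items in a set $T$ of $k$
  vertex items reach the smallest profit of a filler. Then
  $z_i\ge1-\eta$ for $i\in T$, and $T$ contains an edge. Write
  $\bar z=z'+z''$, where $z'$ is supported on~$T$ and $z''$ outside~$T$.
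  We have
  \[
    z'^\top(NI+C)z'\ge(kN+2)(1-\eta)^2\ge(B+1)(1-2\eta)=B+\tfrac12\;.
  \]
  The remaining terms of $\bar z^\top(NI+C)\bar z$ add up to at least
  \[
    -2m\|z'\|_2\|z''\|_2+(N-m)\|z''\|_2^2
    \ge-\frac{m^2\|z'\|_2^2}{N-m}\ge-\frac{2m^3}{8m^3}=-\tfrac14\;.
  \]
  Thus $z^\top Qz>B$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

We have determined the complexity of the robust bilevel continuous
knapsack problem for interval uncertainty and for the standard hard
types of uncertainty sets. With intervals, it takes $\Theta(n\log n)$
operations, exactly as without uncertainty. Restricting the intervals to
their endpoints, or bounding the number of deviating coefficients, makes
it $\Sig$-complete. Among the hard cases, the sets defined by a
separable budget allow for pseudopolynomial algorithms, while general
polytopes and ellipsoids do not, unless $\mathrm{P}=\mathrm{NP}$.

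Some cases are not covered. For noninteger rational~$p$, we have only
proved $\Sig$-hardness, since testing realizability then involves sums
of radicals. The pseudopolynomial algorithm and the membership results
have been proved for the pessimistic setting only. It would also be
interesting to know whether the monotonicity in Lemma~\ref{lem_monotone}
can be exploited when the item sizes are uncertain as well, a variant
proposed in~\cite{BH}.

\end{document}
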